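\documentclass[a4paper]{article}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}
\usepackage{cite}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lab}{\ell}
\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dep}{depth}

\title{A Short Proof for Headerless Routing in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a set $V$ of $n$ sites in the plane, and join two sites whenever they are
at most one unit apart. This gives the \emph{unit disk graph} $\DG(V)$. A
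\emph{headerless routing scheme} gives each site a \emph{label}, so that a packet
can be forwarded hop by hop using only the labels of its current site and of its
target, together with a local adjacency test. Mulzer and Willert showed that for
every fixed $\eps>0$, there is such a scheme with stretch $1+\eps$ and labels of
$O(\log D\log^3n/\log\log n)$ bits, where $D$ is the diameter of $\DG(V)$.

We give a short, self-contained proof of this theorem. It needs no planar
spanners, sparse covers or distance oracles, and no separate scheme for small
diameter. One family of trees serves all non-adjacent pairs, and one potential
function gives both termination and stretch. The labels shrink to
$O(\eps^{-3}\log D\log^2n)$ bits, and a small addition removes the need for the
adjacency test.
\end{abstract}

\section{Introduction}

In the \emph{routing problem}, we preprocess a graph so that its vertices can
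deliver packets by local decisions. Each vertex receives a \emph{label}, and the
vertex that holds a packet picks the next hop from its own label and the label of
the target. We want short labels and small \emph{stretch}, which is the worst
ratio between the length of a route and the length of a shortest path. Many
schemes also let the packet carry a \emph{header} that is rewritten on the way.
Without a header, a vertex knows nothing about the decisions of its predecessors,
and even termination needs an argument.

General graphs do not admit constant stretch with poly-logarithmic storage per
vertex~\cite{PU}. In contrast, this much storage suffices for exact routing in
trees~\cite{FG,TZ} and for stretch $1+\eps$ in planar graphs~\cite{Th}. For unit
disk graphs, a standard model of wireless networks, Yan, Xiang, and
Dragan~\cite{YXD} obtained constant stretch, and Kaplan et al.~\cite{KMRS}
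obtained stretch $1+\eps$ with headers. Mulzer and Willert~\cite{MW} then gave a
headerless scheme with stretch $1+\eps$ and label size
$O(\log D\log^3n/\log\log n)$, for every fixed $\eps>0$. Their construction takes
a planar spanner~\cite{LCW} and computes a sparse cover~\cite{KST} of it at every
scale. Clusters at the lowest scale get a scheme based on a sparsification by Gao
and Zhang~\cite{GZ}. All other clusters get a second scheme, built from the
distance oracle of Chan and Skrepetos~\cite{CS} and compact tree
routing~\cite{FG,TZ}. An induction over the scales combines the two.

Here, we prove the same theorem from scratch, in the same model, with label size
$O(\eps^{-3}\log D\log^2n)$. The key statement is Lemma~\ref{lem:separator}: a
unit disk graph has a balanced separator that can be represented by
$O(\eps^{-2})$ \emph{portals} in any ball, at any scale. We apply it recursively
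and grow a tree of small degree around each portal. A packet then simply takes one
step in the tree that currently promises the shortest route.

The individual tools have precedents. Recursive path separators with portals are
due to Thorup~\cite{Th} and Klein~\cite{Kl}; see also Abraham and
Gavoille~\cite{AG} and, for tree covers, Elkin and Shabat~\cite{ES}. Separators
of this kind for unit disk graphs appear in~\cite{YXD,CS,HHZ}. We get ours by
applying the argument of Lipton and Tarjan~\cite{LT} to a grid graph that Coy et
al.~\cite{Coy} introduced for routing with constant stretch. We also use the cones
of Yao~\cite{Yao} and the intervals of Santoro and Khatib~\cite{SK}, and our
potential is adapted from the additive scheme in~\cite{MW}. Our contribution is a
combination of these ideas that makes the remaining machinery unnecessary. All
lemmas are proved below.

\section{Preliminaries}

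We use the model of~\cite{MW}. Logarithms are binary, and the constants in the
$O$-notation are absolute.

\subparagraph*{Graph Access Model.}
Each of the $n\geq2$ vertices $v$ comes with an identifier $v_{\id}$ of
$\lceil\log n\rceil$ bits. The edges at $v$ carry distinct \emph{ports} from
$\{1,\dots,n-1\}$, which we cannot choose (the \emph{fixed-port model}). Port $0$
means staying at $v$. For $u\neq v$, the \emph{broadcast function} $\beta_v$ maps
$u_{\id}$ to the port of the edge $vu$ if this edge exists, and to $n$ if it does
not.

\subparagraph*{Routing Schemes.}
A scheme consists of a bit string $\lab(v)$ for each vertex $v$ and a
\emph{routing function} $\sigma$ that does not depend on the graph. A packet at
$s$ with target $t$ leaves through the port $\sigma(\lab(s),\lab(t),\beta_s)$.
There are no further tables and no header. The scheme is \emph{correct} if every
packet reaches its target and stays there. We write $\delta(s,t)$ for the length
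of the route from $s$ to $t$. The \emph{stretch} is the maximum of
$\delta(s,t)/d(s,t)$ over all $s\neq t$, where $d$ is the shortest path distance.

\subparagraph*{Unit Disk Graphs.}
For a finite set $U\subset\R^2$ of \emph{sites}, the graph $\DG(U)$ has an edge of
length $|uv|$ between any distinct $u,v\in U$ at Euclidean distance $|uv|\leq1$.
We view edges as closed segments, and we write $d_U$ for the distance in $\DG(U)$.
The input is a connected graph $\DG(V)$ with $n$ sites, and $d=d_V$. Let $D$ be
its diameter, raised to $2$ if it is smaller, so that $1\leq\log D\leq\log n$. In
a rooted tree $T$, the \emph{root path} of $v$ joins $v$ to the root, and
$\dep_T(v)$ is its length. Every vertex counts as its own ancestor.

\section{Building Blocks}

Fix $0<\eps\leq1$. We first construct trees of small degree and then the
separator. Together, they yield the family of trees in which we will route.

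\subsection{Trees of Small Degree}

The first lemma is the usual spanner argument for Yao graphs~\cite{Yao}.

\begin{lemma}\label{lem:yao}
Let $\DG(U)$ be connected and $p\in U$. Then $\DG(U)$ has a spanning tree $T$ with
root $p$ in which every site $v$ has $O(1/\eps)$ children and
$\dep_T(v)\leq(1+\eps)d_U(p,v)$.
\end{lemma}

\begin{proof}
Fix $\lceil4\pi/\eps\rceil$ equally spaced directions. They divide the plane
around each site $u$ into half-open \emph{cones} of angle at most $\eps/2$. In
each cone that contains a neighbor of $u$, draw an \emph{arc} from $u$ to a
nearest such neighbor.

We claim that for every edge $uv$, there is a directed path of arcs from $u$ to
$v$ of length at most $(1+\eps)|uv|$. Let $ux$ be the arc in the cone of $u$ that
contains $v$, and let $x'$ be the point of the segment $uv$ with $|ux'|=|ux|$.
Then $|xx'|\leq(\eps/2)|ux|$, so
\begin{equation}\label{eq:cone}
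 |xv|\leq|xx'|+|x'v|\leq|uv|-(1-\eps/2)|ux|\leq|uv|-\frac{|ux|}{1+\eps}.
\end{equation}
Thus, either $x=v$, or $xv$ is an edge that is shorter than $uv$. By induction on
the edge length, we get a path of length at most
$|ux|+(1+\eps)|xv|\leq(1+\eps)|uv|$, as claimed. Now let $T$ be a shortest path
tree from $p$ in the directed graph of arcs.
\end{proof}

\subsection{A Separator with Few Portals}

We start with the classical separator of Lipton and Tarjan~\cite{LT}, in the form
used by Thorup~\cite{Th}.

\begin{lemma}\label{lem:planar}
Let $H$ be a planar graph with non-negative vertex weights and a rooted spanning
tree $B$. There is a union $X$ of at most three root paths of $B$ such that each
component of $H-X$ has at most half of the total weight.
\end{lemma}

\begin{proof}
We may assume that $H$ has at least three vertices and, after adding edges, that
it is triangulated. The duals of the edges outside $B$ form a spanning tree $B^*$
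on the faces. Move the weight of each vertex to an incident face, and take a
centroid $f$ of $B^*$, so that each component of $B^*-f$ has at most half of the
weight. Let $X$ consist of the root paths of the three corners of $f$.

A vertex $v\notin X$ is not a corner of $f$, so its weight went to some component
$K$ of $B^*-f$. This component is attached to $f$ across an edge $e$ of $f$, and
it consists of the faces on one side of the cycle in $B+e$. The vertices of this
cycle belong to $X$. Hence, the whole component of $v$ in $H-X$ lies strictly on
that side, and all its weight went to $K$.
\end{proof}

Let $\DG(U)$ be connected, with $|U|\geq2$. Tile the plane with closed square
\emph{cells} of side length $1/4$. The vertices of the \emph{grid graph} $H$ are
the cells that meet an edge of $\DG(U)$, and two of them are adjacent if they
share a side. Clearly, $H$ is planar. We write $d_H$ for the hop distance in $H$.
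The following comparison of distances is essentially due to Coy et al.~\cite{Coy}.

\begin{lemma}\label{lem:grid}
The graph $H$ is connected. If a cell $a$ meets an edge incident to $p\in U$, and
a cell $b$ meets an edge incident to $q\in U$, then
\[
 \frac{d_U(p,q)-3}{2}\leq d_H(a,b)\leq O(d_U(p,q)+1).
\]
\end{lemma}

\begin{proof}
There is a curve of length at most $d_U(p,q)+2$ that runs along edges of $\DG(U)$
from $a$ to $b$. It meets $O(d_U(p,q)+1)$ cells, and they induce a connected
subgraph of $H$ (a curve through a grid corner meets all four cells there). This
shows connectivity and the upper bound.

For the lower bound, let $x=\lambda u+(1-\lambda)v$ be a point on an edge $uv$.
For any $z\in\R^2$,
\[
 \lambda|uz|^2+(1-\lambda)|vz|^2=|xz|^2+\lambda(1-\lambda)|uv|^2\leq|xz|^2+1/4.
\]
So we can move $x$ to an endpoint of its edge while increasing $|xz|^2$ by at most
$1/4$. Now suppose that two edges meet equal or adjacent cells. Then they contain
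points at squared distance at most $5/16$. Moving these points one after the
other, and using $5/16+1/2<1$, we find endpoints of the two edges that are equal
or adjacent in $\DG(U)$.

Let $a=c_0,\dots,c_k=b$ be a shortest path in $H$. Choose edges $e_i$ that meet
$c_i$, with $e_0$ incident to $p$, and let $e_{k+1}$ be an edge incident to $q$
that meets $b$. These $k+2$ edges, together with at most $k+1$ edges that link
consecutive ones, connect $p$ to $q$. Hence, $d_U(p,q)\leq2k+3$.
\end{proof}

\begin{lemma}\label{lem:separator}
Let $\DG(U)$ be connected, with $|U|\geq2$. There is a set $S\subseteq U$ such
that
\begin{enumerate}[(i)]
\item each component of $\DG(U\setminus S)$ has at most $|U|/2$ sites; and
\item if $r>0$ and $N\subseteq S$ satisfy $\eps r<d_U(p,q)\leq4r$ for all
 distinct $p,q\in N$, then $|N|\in O(\eps^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign each site to one cell that contains it, and weight each cell by the number
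of its sites. Apply Lemma~\ref{lem:planar} to the grid graph $H$ and a
breadth-first search tree. This gives a union $X$ of at most three shortest paths
of $H$. Let $S$ consist of the endpoints of all edges of $\DG(U)$ that meet a cell
of $X$.

(i) An edge with an endpoint outside $S$ meets no cell of $X$. Thus, the cells of
the sites in $U\setminus S$ lie in $H-X$, and if two such sites are adjacent, the
cells along their edge connect their cells in $H-X$. So all sites of a component
of $\DG(U\setminus S)$ are assigned to one component of $H-X$, whose weight is at
most $|U|/2$.

(ii) First, suppose that $\eps r<6$. Distinct $p,q\in N$ have either $|pq|>1$ or
$|pq|=d_U(p,q)>\eps r$, so in both cases $|pq|>\eps r/6$. Since $N$ lies in a disk
of radius $4r$, comparing areas gives $|N|\in O(\eps^{-2})$.

Next, suppose that $\eps r\geq6$. For each $p\in N$, pick a cell of $X$ that meets
an edge incident to $p$. By Lemma~\ref{lem:grid}, the distance in $H$ between the
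cells of two distinct sites of $N$ is more than $(\eps r-3)/2\geq\eps r/4$ and at
most $O(r)$. Hence, each of the three shortest paths contains $O(1/\eps)$ of these
cells, and $|N|\in O(1/\eps)$.
\end{proof}

\subsection{A Family of Trees}

We decompose $V$ into \emph{pieces}. The set $V$ is a piece. For each piece $U$
with $|U|\geq2$, we take the set $S$ from Lemma~\ref{lem:separator}, and the
vertex sets of the components of $\DG(U\setminus S)$ become pieces.

For each such $U$ and each \emph{scale} $r\in\{1,2,4,\dots,2^{\lceil\log
D\rceil}\}$, choose a maximal subset of $S$ whose sites have pairwise
$d_U$-distance more than $\eps r$. These sites are the \emph{portals} of $U$ at
scale $r$. For each portal $p$, the ball $\{v\in U\mid d_U(p,v)\leq2r\}$ induces a
connected unit disk graph with the same distances from $p$ as in $\DG(U)$. We
apply Lemma~\ref{lem:yao} to this ball and get a tree $T_{p,r}$ with root $p$. A
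site belongs to the separator of at most one piece, so the pair $(p,r)$ identifies
the tree. Let $\F$ be the family of all these trees.

\begin{lemma}\label{lem:family}
Each site lies in $O(\eps^{-2}\log D\log n)$ trees of $\F$. For any $s,t\in V$
with $d(s,t)>1/2$, some $T\in\F$ contains $s$ and $t$ and satisfies
$\dep_T(s)+\dep_T(t)\leq(1+9\eps)d(s,t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separator}(i), a site $v$ lies in $O(\log n)$ pieces, and there
are $O(\log D)$ scales. For a fixed piece $U$ and scale $r$, the portals whose
trees contain $v$ have pairwise $d_U$-distance at most $4r$. By
Lemma~\ref{lem:separator}(ii), there are $O(\eps^{-2})$ of them. This proves the
first claim.

Let $P$ be a shortest path from $s$ to $t$ in $\DG(V)$, and let $U$ be the
smallest piece that contains $P$. Then $P$ visits a site $x$ in the separator of
$U$, or else it would lie in a smaller piece. Take the scale $r$ with
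$d(s,t)\leq r<2d(s,t)$. By maximality, $U$ has a portal $p$ at scale $r$ with
$d_U(p,x)\leq\eps r$. Going from $p$ to $x$ and then along $P$, we see that
$d_U(p,s)$ and $d_U(p,t)$ are at most $2r$, and that
\[
 d_U(p,s)+d_U(p,t)\leq d(s,t)+2\eps r\leq(1+4\eps)d(s,t).
\]
So $T_{p,r}$ contains $s$ and $t$. The bound on the depths follows from
Lemma~\ref{lem:yao}, as $(1+\eps)(1+4\eps)\leq1+9\eps$.
\end{proof}

\section{A Routing Scheme with Stretch {\boldmath $1+\eps$}}

Let $\eta=\eps/n$, and let $w(uv)$ be the length $|uv|$, rounded \emph{up} to a
multiple of $\eta$. In particular, $w(uv)\geq\eta$ for every edge. For $T\in\F$,
let $h_T(v)$ be the $w$-length of the root path of $v$. This path has fewer than
$n$ edges, so $h_T(v)\leq\dep_T(v)+\eps$. Number the sites of $T$ in postorder,
and let $I_T(v)$ be the interval of numbers in the subtree of $v$. Then $u$ is an
ancestor of $v$ exactly if $I_T(v)\subseteq I_T(u)$.

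\subparagraph*{The Labels.}
The label $\lab(v)$ holds $n$ and $v_{\id}$. For each tree $T=T_{p,r}$ that
contains $v$, it also holds an entry with
\begin{itemize}
\item the name $(p_{\id},\log r)$ of $T$, the integer $h_T(v)/\eta$, and the
 interval $I_T(v)$;
\item the port from $v$ to its parent, if there is one; and
\item for each child $u$ of $v$, the port from $v$ to $u$ and the interval
 $I_T(u)$.
\end{itemize}

\begin{lemma}\label{lem:size}
Each label has $O(\eps^{-3}\log D\log^2n)$ bits.
\end{lemma}

\begin{proof}
The integer $h_T(v)/\eta$ is at most $n\lceil n/\eps\rceil$. The rest of an entry
consists of $O(1/\eps)$ numbers with $O(\log n)$ bits each. So an entry takes
$O(\eps^{-1}\log n)$ bits, and Lemma~\ref{lem:family} bounds the number of
entries.
\end{proof}

\subparagraph*{The Routing Function.}
For a tree $T\in\F$ that contains $s$ and $t$, set
\[
 \theta_T(s,t)=
 \begin{cases}
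  h_T(t)-h_T(s), & \text{if $s$ is an ancestor of $t$ in $T$,}\\
  h_T(t)+h_T(s), & \text{otherwise.}
 \end{cases}
\]
The \emph{potential} $\theta(s,t)$ is the minimum of these values, or $\infty$ if
there is no such tree. Each $\theta_T(s,t)$ is the $w$-length of a walk from $s$
to $t$, either straight down or through the root. Hence, $\theta(s,t)\geq|st|$. If
$d(s,t)>1/2$, then Lemma~\ref{lem:family} gives
\begin{equation}\label{eq:start}
 \theta(s,t)\leq(1+9\eps)d(s,t)+2\eps\leq(1+13\eps)d(s,t).
\end{equation}

Suppose that the packet is at $s$. If $s=t$, it stays. If $\beta_s$ reports that
$t$ is a neighbor, it goes directly to $t$. Otherwise, we have $d(s,t)>1$, so
$\theta(s,t)$ is finite, and the packet makes a \emph{tree step}: let $T$ be the
first tree in $\lab(s)$ that minimizes $\theta_T(s,t)$. If $s$ is an ancestor of
$t$ in $T$, the packet moves to the child of $s$ that is an ancestor of $t$. If
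not, it moves to the parent of $s$. The two labels contain everything needed to
find $T$ and the port.

\begin{lemma}\label{lem:step}
If a tree step leads from $s$ to $v$, then $\theta(v,t)\leq\theta(s,t)-w(sv)$.
\end{lemma}

\begin{proof}
The tree $T$ of this step contains $v$ and $t$, so $\theta(v,t)\leq\theta_T(v,t)$.
If $v$ is a child of $s$, then $\theta_T(v,t)=h_T(t)-h_T(v)=\theta_T(s,t)-w(sv)$.
If $v$ is the parent of $s$, then
$\theta_T(v,t)\leq h_T(t)+h_T(v)=\theta_T(s,t)-w(sv)$. Finally,
$\theta_T(s,t)=\theta(s,t)$ by the choice of $T$.
\end{proof}

This brings us to the main theorem.

\begin{theorem}\label{thm:main}
For every $0<\eps\leq1$, connected unit disk graphs with $n$ sites and diameter
$D$ have a headerless routing scheme in the fixed-port model with stretch $1+\eps$
and label size $O(\eps^{-3}\log D\log^2n)$. In particular, for every fixed
$\eps>0$, labels of $O(\log D\log^3n/\log\log n)$ bits suffice.
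\end{theorem}

\begin{proof}
Adjacent sites use their edge, which is a shortest path. Let $s$ and $t$ be
distinct and non-adjacent. The potential starts out finite and is never negative,
and each tree step lowers it by at least $\eta$. So after finitely many tree
steps, the packet is at a neighbor $v$ of $t$, and it moves on to $t$. By
Lemma~\ref{lem:step}, the tree steps have total length at most
$\theta(s,t)-\theta(v,t)$. The last hop has length $|vt|\leq\theta(v,t)$.
By~\eqref{eq:start},
\[
 \delta(s,t)\leq\theta(s,t)\leq(1+13\eps)d(s,t).
\]
Replacing $\eps$ by $\eps/13$ and using Lemma~\ref{lem:size} completes the proof.
\end{proof}

\subparagraph*{Removing the Broadcast Function.}
The following supplement is not needed for Theorem~\ref{thm:main}. We used
$\beta_s$ only for the last hop, and the cones from Lemma~\ref{lem:yao} can take
over this task.

\begin{corollary}\label{cor:nobeta}
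Theorem~\ref{thm:main} also holds with a routing function that depends only on
$\lab(s)$ and $\lab(t)$.
\end{corollary}

\begin{proof}
Call $s$ \emph{close} to $t$ if $\|s-t\|_\infty\leq1/2$. If $s$ is not close to
$t$, then $d(s,t)>1/2$, and we make a tree step. If $s\neq t$ is close to $t$,
then $st$ is an edge. In this case, we follow the arc $sx$ in the cone of $s$ that
contains $t$, as in the proof of Lemma~\ref{lem:yao} with $U=V$. Let $x'$ be the
point of $st$ with $|sx'|=|sx|$. Then
\[
 \|x-t\|_\infty\leq\|x'-t\|_\infty+|xx'|
 \leq\|s-t\|_\infty-|sx|/\sqrt2+(\eps/2)|sx|\leq\|s-t\|_\infty,
\]
so $x$ is again close to $t$. Thus, the packet makes tree steps until it is at a
close site $v$, and from then on it follows arcs. By~\eqref{eq:cone}, these arcs
reach $t$ and have total length at most $(1+\eps)|vt|$. If the source $s$ is close
to $t$, we are done. Otherwise, as above,
$\delta(s,t)\leq(1+\eps)\theta(s,t)\leq(1+27\eps)d(s,t)$, and we rescale $\eps$.

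It remains to make these decisions from the labels. The \emph{rank} of a site
under a linear function is the number of sites with a smaller value. For each cone
direction, a site stores its rank under the signed distance from a fixed line with
that direction. Comparing the ranks of $s$ and $t$ reveals the cone of $s$ that
contains $t$. For each of the two coordinates, a site stores its own rank and the
range of ranks of the sites whose coordinate is within $1/2$ of its own. This
decides closeness. Together with the ports of the arcs, we add
$O(\eps^{-1}\log n)$ bits to each label.
\end{proof}

\section{Conclusion}

One separator lemma and one potential suffice for headerless routing with stretch
$1+\eps$ in unit disk graphs. The separator works at all scales, so no special
scheme for small diameter is needed. Each tree is confined to a ball around its
portal, which replaces the sparse covers. The potential ranges over all trees at
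once, which replaces the induction over the scales.

We close with a comparison of the bounds. For fixed $\eps$, our labels are shorter
than those of~\cite{MW} by a factor of $\log n/\log\log n$. On the other hand, the
leading term of their bound has the factor $\eps^{-1}$, where we have $\eps^{-3}$.
The conference version~\cite{MWconf} of their paper avoids the broadcast function,
but it uses a header, and its label size has the factor $(1/\eps)^{O(\eps^{-2})}$.
Corollary~\ref{cor:nobeta} needs neither the broadcast function nor a header. The
scheme of Kaplan et al.~\cite{KMRS} has labels of only $O(\log n)$ bits, but it
also needs headers and tables of $O(\eps^{-5}\log^2n\log^2D)$ bits. Yan et
al.~\cite{YXD} use $O(\log^2n)$ bits for constant stretch, with ports of their own
choice. It would be interesting to reach this size with stretch $1+\eps$, that is,
to remove the factor $\log D$ from Theorem~\ref{thm:main}.

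\end{document}
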